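# A hybrid classical-quantum algorithm with optimal qubit usage, based on spanning-tree encoding, for the heat differential equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid solvers reduce the discretized heat equation to a sequence of quadratic unconstrained binary optimization (QUBO) problems for a quantum annealer. With the usual nodal encoding, either the number of qubits per unknown or the number of iterations grows as the mesh is refined. This paper removes that growth by encoding temperature differences along a spanning tree. Consider a sparse mesh with $N$ unknowns and arbitrary positive conductivities. One QUBO with $N(\log_2(1/\varepsilon)+O(1))$ logical qubits gives relative energy error $\varepsilon$, which is optimal up to $O(1)$ qubits per unknown. With any fixed fraction of a qubit per unknown, $O(\log(1/\varepsilon))$ annealer calls suffice. Neither bound depends on the condition number. For the uniform square plate and every budget of $q\le N$ qubits, a multilevel version needs $O((N/q)\log(1/\varepsilon))$ calls, which is also optimal. At the same budget, this improves on line successive over-relaxation by a factor of order $q$. The results are asymptotic, and they count logical qubits and calls to a QUBO solver.

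## 1. Introduction

Finite differences turn a steady heat conduction problem into a sparse linear system $Ax=b$. Its condition number grows with the mesh resolution and with the contrast between materials. Gate-based quantum solvers [1] return a state proportional to the solution. A quantum annealer instead returns classical bits, so the whole temperature field can be read out. Its main restriction is the number of qubits.

Pollachini et al. [2] addressed this restriction with block Gauss-Seidel iteration, encoding each temperature of a block in $R$ bits. Farghadan, Masteri Farahani and Akbari [3] replaced Gauss-Seidel by block successive over-relaxation (SOR). On a $9\times9$ grid they observed up to twice the convergence speed, and an error that stalls at a level set by $R$.

The box algorithm of Srivastava and Sundararaghavan [4] avoids stalling by minimizing the energy over successively smaller corrections. Suresh and Suresh [5] tuned its contraction ratio with an analysis that treats the coordinates as independent. Shalgin and Tikhomirov [6] proved convergence rates for one scalar equation, and Illa and Savage [7] used coarse grids in annealing computations of eigenstates. Castro et al. [8] observed that $R$ must grow with the condition number. They avoid this by first computing a conjugate basis, which is as hard as solving the system. None of these works bounds both qubits and calls independently of the conditioning without such a factorization.

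The purpose of this paper is to prove such bounds, together with matching lower bounds. The central observation is that the qubit cost is governed by a determinant rather than by a condition number. For a spanning-tree encoding, this determinant counts spanning trees, so its logarithm is $O(N)$ for all conductivities.

Several ingredients come from other fields.

- Maximum spanning trees were introduced as preconditioners by Vaidya (see [9]). Eigenvalue counts and determinants appear in the analysis of conjugate gradients [10, 11].
- Kashin representations are used for quantization in [12, 13], and counting bounds for quantized iterations appear in [14].
- Determinants are known to govern quantization under a weighted quadratic error [15].
- Random subspace corrections are the idea of sketch-and-project methods [16].
- Lemma 3 chooses signs in stages, in the spirit of Kim and Roche [17]. The step control follows the pattern of probabilistic line searches [18].

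Section 2 presents the method and the lower bound. Section 3 applies the method to the square plate. Section 4 compares it with earlier methods and states its limitations, and Section 5 concludes.

## 2. Proposed method

The method has three stages. The equation is first discretized as a network. The classical computer then chooses an encoding that does not depend on $b$. Finally, the annealer repeatedly selects a correction to the current temperature field.

### 2.1 Finite difference method

The $N$ unknown temperatures are the vertices of a connected graph. All boundary nodes are merged into one additional vertex, the *ground*. Every vector is taken to be zero at the ground, and the boundary data and heat sources are placed in $b$. The graph has $m$ edges with arbitrary conductances $w_f>0$. If $\nabla_fx$ is the difference of $x$ across the oriented edge $f$, then

$$\|x\|_A^2=x^TAx=\sum_f w_f(\nabla_fx)^2 .$$

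This covers variable conductivity in any dimension. It also covers implicit time steps, which add edges to the ground. On standard meshes $m=O(N)$.

Let $x^*=A^{-1}b$. The input includes an initial guess $x^{(0)}$ and a bound $\sigma\ge\|x^*-x^{(0)}\|_A$. The goal is $\|x^*-x\|_A\le\varepsilon\sigma$, where $0<\varepsilon\le1/2$.

For an iterate $x$ with error $e=x^*-x$, the *gain* of a correction $v$ is

$$G(v)=\|e\|_A^2-\|e-v\|_A^2=2(b-Ax)^Tv-v^TAv .$$

Given an $N\times q$ encoding matrix $\Phi$, one *call* to the annealer returns a maximizer of $G(\Phi s)$ over $s\in\{\pm1\}^q$. This is a QUBO on $q$ logical qubits, and it can be formed without knowing $x^*$.

Two standard properties of a maximum spanning tree will be used. It maximizes the product of the conductances. Also, every edge on the tree path between the ends of an edge $f$ has conductance at least $w_f$.

### 2.2 Hybrid solver (several qubits per unknown)

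Let $T$ be a maximum spanning tree. It has $N$ edges. Let $\hat w_f$ be the power of $4$ with $\hat w_f\le w_f<4\hat w_f$. For $y\in\mathbb R^T$, define $\hat Zy$ by

$$\nabla_f(\hat Zy)=y_f/\sqrt{\hat w_f}\qquad(f\in T).$$

The map $\hat Z$ is invertible, and $\|y\|_2\le\|\hat Zy\|_A$.

Rounding the entries of $y$ independently would let errors accumulate along the tree. The first lemma shows that this can be avoided.

**Lemma 1.** *For every $y$ and $\delta>0$ there is $\hat y\in\delta\mathbb Z^T$ with $\|y-\hat y\|_\infty\le\delta$ and $\|\hat Z(y-\hat y)\|_A\le4\delta\sqrt m$.*

*Proof.* Let $T_j$ be the set of tree edges with $\hat w_f=4^j$. Let $y^{(j)}$ equal $y$ on $T_j$ and zero elsewhere, and put $u_j=\hat Zy^{(j)}$. Obtain $\hat u_j$ by rounding every vertex value of $u_j$ to the nearest multiple of $2^{-j}\delta$, with ties rounded up. Then $|\nabla_f(u_j-\hat u_j)|\le2^{-j}\delta$ on every edge.

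If the tree path of $f$ avoids $T_j$, then $u_j$ has the same value at both ends of $f$, and so does $\hat u_j$. Applying this to tree edges shows that $\sum_j\hat u_j=\hat Z\hat y$, where $\hat y_f=2^j\nabla_f\hat u_j\in\delta\mathbb Z$ for $f\in T_j$. Hence $|y_f-\hat y_f|\le\delta$.

Now let $f$ be any edge, with $\hat w_f=4^i$. Its tree path avoids every $T_j$ with $j<i$. Therefore

$$|\nabla_f\hat Z(y-\hat y)|\le\sum_{j\ge i}2^{-j}\delta=2\delta/\sqrt{\hat w_f}.$$

Each edge thus contributes at most $16\delta^2$ to the energy. ∎

The error may be concentrated on a few unknown edges, and a common binary range would then waste bits. The second lemma removes this concentration with $O(1)$ qubits per unknown.

It uses Spencer's theorem [19], combined with the linear discrepancy bound of [20], in the following form. For every $N\times N$ matrix $B$ with entries in $[-1,1]$ and every $a\in[-1,1]^N$, some $s\in\{\pm1\}^N$ satisfies $\|B(a-s)\|_\infty\le12\sqrt N$.

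**Lemma 2.** *There is an absolute integer $c_0$ such that a uniformly random $N\times c_0N$ sign matrix $S$ has the following property with probability at least $1-e^{-N}$. For every $y$ with $\|y\|_2\le1$, some $s\in\{\pm1\}^{c_0N}$ satisfies $\|y-Ss/N\|_\infty\le12c_0/\sqrt N$.*

*Proof.* Put $F(z)=\|S^Tz\|_1/(c_0N)$. For a unit vector $z$, this is an average of $c_0N$ independent sub-Gaussian variables. By Khintchine's inequality, their mean lies in $[1/\sqrt2,1]$. By Hoeffding's inequality, $F(z)$ deviates from this mean by more than $1/8$ with probability at most $2e^{-cc_0N}$, where $c>0$ is absolute.

Take a $1/4$-net of the unit sphere with at most $9^N$ points. For a large constant $c_0\ge5$, with probability at least $1-e^{-N}$, we have $0.58\le F\le9/8$ on the net. Since $F$ is a seminorm, it follows that $F\le3/2$ on the sphere, and then that $F\ge0.58-3/8>1/5$ there.

Thus $\|S^Tz\|_1\ge N\|z\|_2$ for all $z$. The left side is the support function of $S[-1,1]^{c_0N}$, so this set contains the ball of radius $N$. Write $Ny=Sa$ with $a\in[-1,1]^{c_0N}$, and apply the discrepancy bound to each of the $c_0$ square blocks of $S$. ∎

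Fix such an $S$. For an integer $R\ge2$, set $\delta=48c_02^{-R}/\sqrt N$ and

$$\Phi=\hat Z\,\big[\,S/N,\ \ 2^{-1}\delta I,\ \ \delta I,\ \ \dots,\ \ 2^{R-2}\delta I\,\big]. \tag{1}$$

This encoding has $q=(R+c_0)N$ columns.

**Theorem 1.** *Let $\rho=192c_0\sqrt{m/N}\,2^{-R}$. For every $b$, the $k$ calls with encodings $\sigma\Phi,\sigma\rho\Phi,\dots,\sigma\rho^{k-1}\Phi$ leave an error of at most $\rho^k\sigma$. In particular, a single call reaches the goal with*

$$q=N\left(\log_2\frac1\varepsilon+\frac12\log_2\frac mN+O(1)\right)$$

*qubits, where the $O(1)$ term is an absolute constant.*

*Proof.* By scaling and induction, it suffices to show that every $v$ with $\|v\|_A\le1$ lies within $\rho$ of some $\Phi s$.

Put $y=\hat Z^{-1}v$, so that $\|y\|_2\le1$. Lemma 2 gives $y'=y-Ss_0/N$ with $\|y'\|_\infty\le12c_0/\sqrt N$. Apply Lemma 1 to $y'$ with every entry shifted by $\delta/2$. This gives $\hat y\in\delta(\mathbb Z+\frac12)^T$ with

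$$\|\hat y\|_\infty\le12c_0/\sqrt N+\delta\le2^{R-1}\delta,\qquad \|\hat Z(y'-\hat y)\|_A\le4\delta\sqrt m=\rho .$$

Every half-integer multiple of $\delta$ in this range has the form $\delta\sum_{r=1}^R2^{r-2}s_r$ with signs $s_r$. Hence $\hat Z(Ss_0/N+\hat y)$ equals $\Phi s$ for some $s$, and it is within $\rho$ of $v$. ∎

After rescaling the objective, all these calls have the same coupling matrix $\Phi^TA\Phi$. Only the local fields change.

### 2.3 Hybrid solver (less than one qubit per unknown)

Now let $1\le q\le N$. Choose a matrix $Z$ with $N$ rows such that $ZZ^T\succeq A^{-1}$, and put

$$M=Z^TAZ,\qquad D(t)=\ln\det(I+tM),\qquad\theta=10^{-6}.$$

Call $\Gamma\in(0,1]$ an *admissible rate* if

$$D(t)\le\theta q\,(t/\Gamma)^{1/3}\qquad(0<t\le\Gamma). \tag{2}$$

Let $J$ be the largest integer with $2^J-1\le q$. For a step parameter $\beta>0$ and $j=0,\dots,J-1$, define

$$q_j=2^{J-1-j},\qquad r_j=16^{-j}\beta\sqrt\Gamma,\qquad a_j=\sqrt{\pi/2}\;r_j/q_j .$$

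The encoding $\Phi_\beta$ consists of $J$ groups of columns. Group $j$ has $q_j$ columns $a_jZg$, each with an independent standard Gaussian vector $g$. At most $q$ qubits are used.

**Lemma 3.** *If $\Gamma$ is admissible and $\beta^2\le\Gamma\|e\|_A^2/50$, then $\max_sG(\Phi_\beta s)\ge\beta^2$ with probability at least $1/50$.*

*Proof.* We exhibit a good state. Its first group of signs moves toward the solution. Each later group cancels the high-energy part of the noise made by the previous group.

*The target.* With $h=Z^TAe$, we have $G(Zy)=2h^Ty-y^TMy$. Put $\mu=h^T(M+I/\Gamma)^{-1}h$ and $H=A^{1/2}ZZ^TA^{1/2}$. Since $H\succeq I$,

$$\mu=(A^{1/2}e)^T\,\Gamma H(I+\Gamma H)^{-1}(A^{1/2}e)\ge\frac\Gamma2\|e\|_A^2\ge25\beta^2 .$$

Define $z_0=\beta\mu^{-1/2}(M+I/\Gamma)^{-1}h$. Then

$$h^Tz_0=\beta\sqrt\mu,\qquad z_0^TMz_0+\|z_0\|_2^2/\Gamma=\beta^2 .$$

In particular, $\|z_0\|_2\le r_0$ and $z_0^TMz_0\le\beta^2$.

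*The signs.* Suppose that $z_j$ has been defined and $\|z_j\|_2\le r_j$. To each Gaussian vector $g$ of group $j$, assign the sign $s=\zeta\,\mathrm{sign}(g^Tz_j)$, with $\mathrm{sign}(0)=1$. Here the $\zeta$ are independent random signs with mean $\|z_j\|_2/r_j$.

Let $y_j=a_j\sum sg$, summed over the group, and let $\xi_j=y_j-z_j$. For a unit vector $z$, we have $\mathbb E[\mathrm{sign}(g^Tz)g]=\sqrt{2/\pi}\,z$. So, conditionally on the earlier groups,

$$\mathbb E\,\xi_j=0,\qquad \mathbb E\,\xi_j\xi_j^T\preceq q_ja_j^2I=\frac{\pi r_j^2}{2q_j}I. \tag{3}$$

If $\|z_j\|_2>r_j$, say that an *overflow* has occurred and set $\xi_j=0$. Then (3) still holds.

Put $\tau_j=64^{-j}\Gamma$. Define $P_j=\tau_jM(I+\tau_jM)^{-1}$ for $j<J-1$, and $P_{J-1}=0$. The next target is $z_{j+1}=-P_j\xi_j$. If no overflow occurs, the chosen state encodes $Z\sum_jy_j$, and

$$\sum_jy_j=z_0+W,\qquad W=\sum_j(I-P_j)\xi_j .$$

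*The estimates.* Since $q<4q_0$, condition (2) gives $D(\tau_j)\le4\theta q_j2^{-j}$. For the last group this is less than $\ln2$, so $\tau_{J-1}M\preceq I$. Consequently $(I-P_j)^2\preceq4(I+\tau_jM)^{-1}$ for every $j$. Using $u/(1+u)\le\ln(1+u)$ and $\tau_j\le\Gamma$, we obtain

$$\operatorname{tr}P_j^2\le D(\tau_j),\qquad \operatorname{tr}M(I-P_j)^2\le\frac{4D(\tau_j)}{\tau_j},\qquad \|(I-P_j)h\|_2^2\le\frac{4\mu}{\tau_j}.$$

The $\xi_j$ are martingale differences, and $r_j^2/\tau_j=4^{-j}\beta^2$. Therefore (3) and Markov's inequality give

$$\Pr(\text{overflow})\le\sum_j\frac{\pi r_j^2D(\tau_j)}{2q_jr_{j+1}^2}\le1024\pi\theta,$$

$$\mathbb E\,W^TMW\le8\pi\theta\beta^2\sum_j8^{-j}\le29\theta\beta^2,$$

$$\mathbb E\,(h^TW)^2\le2\pi\beta^2\mu\sum_j4^{-j}\le9\beta^2\mu .$$

Since $h^TW$ has mean zero, Cantelli's inequality gives $h^TW>-\beta\sqrt\mu/2$ with probability at least $1/37$. With probability at least $1/37-(1024\pi+29)\theta>1/50$, this holds, no overflow occurs, and $W^TMW\le\beta^2$. In that event,

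$$G\ge2h^Tz_0+2h^TW-2z_0^TMz_0-2W^TMW\ge\beta\sqrt\mu-4\beta^2\ge\beta^2 .\qquad∎$$

The construction of the signs belongs to the proof only. The algorithm needs just $Z$ and $\Gamma$.

**Algorithm.** Start with $x=x^{(0)}$ and $\beta^2=\Gamma\sigma^2/50$. Repeat the following steps.

1. Draw a new $\Phi_\beta$, and call the annealer to obtain $s$.
2. If $G(\Phi_\beta s)\ge\beta^2$ (a *success*), replace $x$ by $x+\Phi_\beta s$ and double $\beta^2$.
3. Otherwise (a *failure*), keep $x$ and multiply $\beta^2$ by $2^{-1/100}$.

**Theorem 2.** *If $\Gamma$ is admissible, the error never increases, and the goal is reached after $O(\Gamma^{-1}\log(1/\varepsilon))$ calls in expectation. The implied constant is absolute.*

*Proof.* Only corrections with positive gain are accepted, so the error never increases. Count the calls made before the goal is reached, up to an arbitrary finite horizon. Put

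$$\lambda=\log_2\beta^2,\qquad \nu=\log_2(\Gamma\|e\|_A^2/50).$$

Initially $\lambda\ge\nu$, and $\nu$ never increases. Divide the calls into four classes according to the values before the call:

- $U_1$ successes with $\lambda>\nu-2$;
- $U_2$ successes with $\lambda\le\nu-2$;
- $F_1$ failures with $\lambda\le\nu$;
- $F_2$ failures with $\lambda>\nu$.

A success of the first class multiplies $\|e\|_A^2$ by at most $1-\Gamma/200$. Hence $U_1\le1+400\Gamma^{-1}\ln(1/\varepsilon)$.

By Lemma 3, a call with $\lambda\le\nu$ succeeds with conditional probability at least $1/50$. Hence $\mathbb EF_1\le50\,\mathbb E(U_1+U_2)$.

The quantity $\max(\nu-1-\lambda,0)$ starts at zero. It increases only at failures counted by $F_1$, each time by at most $1/100$. It falls by at least $1$ at every success counted by $U_2$. Thus $U_2\le F_1/100$. Together with the previous bound, this gives $\mathbb EU_2\le\mathbb EU_1$.

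Finally, put $\nu_*=\log_2(\Gamma\varepsilon^2\sigma^2/50)$, which is less than $\nu$ until the goal is reached. The quantity $\max(\lambda-\nu_*+1,0)$ starts at $2\log_2(1/\varepsilon)+1$. It increases only at successes, by at most $1$, and it falls by $1/100$ at every failure counted by $F_2$. Hence

$$F_2\le100\,\big(2\log_2(1/\varepsilon)+1+U_1+U_2\big).$$

Adding the four bounds and letting the horizon tend to infinity proves the theorem. ∎

By Markov's inequality, stopping after four times this bound reaches the goal with probability at least $3/4$.

Exact optimization is not essential here. Suppose that, whenever the best gain is positive, the annealer attains a fraction $\gamma$ of it with probability at least $p$. Use the acceptance threshold $\gamma\beta^2$ and the reduction factor $2^{-p/100}$. The same proof then applies, with a constant depending only on $\gamma$ and $p$.

It remains to find an admissible rate. For an edge set $E$, let $L_E$ be the matrix of the form $\sum_{f\in E}w_f(\nabla_fx)^2$. For a spanning tree $T$, define $Z_T$ by $\nabla_f(Z_Ty)=y_f/\sqrt{w_f}$ for $f\in T$. Then

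$$Z_TZ_T^T=L_T^{-1}\succeq A^{-1},\qquad D(t)=\ln\frac{\det(L_T+tA)}{\det L_T}. \tag{4}$$

**Lemma 4.** *Let $E$ be a connected spanning subgraph with at most $N+k$ edges, and let $T$ be a maximum spanning tree of $E$. For every $\vartheta\ge0$,*

$$\ln\frac{\det(L_T+\vartheta L_{E\setminus T})}{\det L_T}\le2\sqrt{\vartheta Nk}.$$

*Proof.* Let $w(T')$ denote the product of the conductances in $T'$. By the matrix-tree theorem, the ratio of determinants is

$$\sum_{T'}\vartheta^{|T'\setminus T|}\,\frac{w(T')}{w(T)},$$

summed over the spanning trees of $E$. Each quotient is at most $1$. At most $\binom Nj\binom kj$ trees have $|T'\setminus T|=j$. The sum is therefore at most $\sum_j(\vartheta Nk)^j/(j!)^2\le e^{2\sqrt{\vartheta Nk}}$. ∎

**Corollary 1.** *On every network, the encoding from a maximum spanning tree reaches the goal in $O\big((Nm/q^2)\log(1/\varepsilon)\big)$ expected calls.*

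*Proof.* Let $E$ contain all the edges. Then $L_T+tA=(1+t)\big(L_T+\frac t{1+t}L_{E\setminus T}\big)$. For $t\le1$, Lemma 4 gives

$$D(t)\le Nt+2\sqrt{tNm}\le3\sqrt{tNm}.$$

Hence $\Gamma=\theta^2q^2/(9Nm)$ is admissible. ∎

### 2.4 Lower bound

Call a hybrid method *annealer-driven* if its answer is determined by $A$, $x^{(0)}$, $\sigma$, its own random choices, the returned states, and one acceptance bit per call. Information about $b$ then reaches the answer only through the calls. Both solvers above are of this kind. So are the block iterations of [2, 3] with prescribed encoding ranges, and the box algorithm.

**Theorem 3.** *Fix any network. Suppose an annealer-driven method makes $k$ calls with $q$ qubits. Suppose it reaches the goal with probability at least $1/2$ for every $b$ with $\|x^*-x^{(0)}\|_A\le\sigma$. Then*

$$k(q+1)\ge N\log_2(1/\varepsilon)-1 .$$

*Proof.* Choose $x^*$ uniformly in the energy ball of radius $\sigma$ around $x^{(0)}$. Once the method's random choices are fixed, it has at most $2^{k(q+1)}$ possible answers. Each answer is within $\varepsilon\sigma$ of at most a fraction $\varepsilon^N$ of the ball. Hence $2^{k(q+1)}\varepsilon^N\ge1/2$. ∎

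For $m=O(N)$, Theorem 1 is therefore optimal up to $O(1)$ qubits per unknown. Corollary 1 is optimal up to a constant factor whenever $q/N$ is bounded below.

## 3. Example

Consider the square plate with $n\times n$ interior nodes and fixed edge temperatures. More generally, consider a grid with $N=n^d$ nodes in a fixed dimension $d$. Write $N_b=N/q$, which plays the role of the number of blocks in [3]. Logarithms of $N_b$ are understood to be at least $1$.

The grid structure improves the factor $N_b^2$ of Corollary 1. Two published results are needed.

*Low-stretch trees* [21]. The stretch of an edge $f$ is $w_f$ times the resistance of its tree path. Every connected weighted graph with $n'$ vertices and $m'$ edges has an efficiently computable spanning tree of total stretch $O(m'\log n'\log\log n')$.

*Multilevel splitting* [22, 23]. Take the uniform plate with $n=2^L-1$, whose five-point matrix is the stiffness matrix of linear finite elements. Let $\varphi_i$ range over the hat functions of all $L$ nested grids. There is an absolute constant $C_1$ such that every grid function can be written as $v=\sum_ic_i\varphi_i$ with $\sum_ic_i^2\le C_1\|v\|_A^2$.

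**Theorem 4.** *Let $1\le q\le N$.*

*(a) On a grid with arbitrary conductances, a spanning-tree encoding reaches the goal in $O\big(N_b\log N_b\log\log N_b\cdot\log(1/\varepsilon)\big)$ expected calls. The constant depends only on $d$.*

*(b) On the uniform plate with $n=2^L-1$, a multilevel encoding reaches the goal in $O\big(N_b\log(1/\varepsilon)\big)$ expected calls. This is optimal for every $q$.*

*Proof.* (a) Put $\ell=\min\{n,\lceil16dN_b^2/\theta^2\rceil\}$, and cut the grid into boxes whose sides contain between $\ell$ and $2\ell$ nodes. Let $k$ be the number of edges joining different boxes. Then $k\le dN/\ell$, and $k=0$ if $\ell=n$. In either case $2\sqrt{Nk}\le\theta q/2$.

Attach to each box its edges to the ground, if it has any, and take a low-stretch spanning tree of the resulting graph. Let $E$ consist of these trees and the $k$ joining edges. It is connected and spanning, and it has at most $N+k$ edges.

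The trace of $L_E^{-1}A$ is the sum, over all edges $f$, of $w_f$ times the effective resistance in $E$ between the ends of $f$. By Rayleigh monotonicity, this term is at most the stretch of $f$ for an edge within a box, and at most $1$ for a joining edge. Hence

$$N\le\operatorname{tr}(L_E^{-1}A)\le\Theta,\qquad \Theta=O(N\log N_b\log\log N_b),$$

where $\Theta$ is $k$ plus the sum of the stretches.

Let $T$ be a maximum spanning tree of $E$, and take $Z=Z_T$ and $\Gamma=\theta q/(2\Theta)$. For $0<t\le\Gamma$, set

$$\vartheta=(t/\Gamma)^{2/3},\qquad L_\vartheta=L_T+\vartheta L_{E\setminus T}.$$

Then $L_\vartheta\succeq L_T$ and $L_\vartheta\succeq\vartheta L_E$. By (4) and Lemma 4,

$$D(t)\le\ln\frac{\det L_\vartheta}{\det L_T}+\ln\det(I+tL_\vartheta^{-1}A)\le2\sqrt{\vartheta Nk}+\frac{t\Theta}{\vartheta}.$$

The right side equals $(2\sqrt{Nk}+\Gamma\Theta)(t/\Gamma)^{1/3}$, which is at most $\theta q(t/\Gamma)^{1/3}$. So $\Gamma$ is admissible, and Theorem 2 applies.

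(b) Let $Z$ have the columns $\sqrt{C_1}\,\varphi_i$. The splitting shows that every $v$ equals $Zy$ for some $y$ with $\|y\|_2\le\|v\|_A$. This is equivalent to $ZZ^T\succeq A^{-1}$.

There are at most $4N/3$ hat functions, and each has energy $4$. Thus $\operatorname{tr}M\le16C_1N/3$. Since $D(t)\le t\operatorname{tr}M$, the rate $\Gamma=\min\{1,\theta q/\operatorname{tr}M\}$ is admissible. Theorems 2 and 3 complete the proof. ∎

The error in [3] is measured in the Euclidean norm. On the uniform plate, the smallest eigenvalue of $A$ is at least $8/(n+1)^2$. The root-mean-square temperature error is therefore $O(\|e\|_A)$. If the boundary temperatures are Lipschitz, as in [3], a Lipschitz extension gives an initial guess with $\sigma=O(1)$. The bounds above then give root-mean-square error $O(\varepsilon)$ without any further dependence on $n$.

## 4. Discussion and comparison

Consider block SOR on the uniform plate with one grid line per block. It uses $q=nR$ qubits and $n$ calls per sweep. Even with exact block solves and the optimal relaxation parameter, its convergence factor is $1-2\sqrt2\,\pi/n+O(n^{-2})$ [24]. It therefore needs $\Theta(N)$ calls per digit asymptotically. Theorem 4(b) needs $O(N/q)$ calls per digit with the same qubits, and it has no precision floor.

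Rescaling a nodal encoding does not achieve this, even when the whole plate fits in the annealer.

**Proposition 1.** *On the uniform plate, consider an iteration that starts at zero and proposes corrections $v\in\delta\mathbb Z^N$ with $\|v\|_\infty\le2^{R-1}\delta$. Suppose that $\delta$ never increases and that only corrections with positive gain are accepted. For some $b$, halving the error takes at least $(n+1)/(4\pi2^R)$ calls.*

*Proof.* Take $x^*_{ij}=\sin\frac{\pi i}{n+1}\sin\frac{\pi j}{n+1}$. Then $|\nabla_fx^*|\le\pi/(n+1)$ on every edge. Each nonzero $|\nabla_fv|$ is at least $\delta$, so at $x=0$,

$$G(v)\le\sum_fw_f|\nabla_fv|\left(\frac{2\pi}{n+1}-\delta\right).$$

Nothing is accepted until $\delta<2\pi/(n+1)$. From then on, each call changes each temperature by at most $2^R\pi/(n+1)$.

Since $\|x^*\|_2=(n+1)/2$, halving the Euclidean error requires $\|x\|_\infty\ge1/4$. This gives the stated number of calls. Because $x^*$ is the lowest eigenvector of $A$, halving the energy-norm error also halves the Euclidean error. ∎

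The box algorithm, as analysed in [5], is the case $R=2$. It therefore needs $\Omega(\sqrt N)$ calls on this example. To halve the error in one call, such a nodal encoding needs $R\ge\log_2n-O(1)$, whereas encoding (1) needs $O(1)$ qubits per unknown.

**Table I.** Logical qubits and annealer calls. The block methods use grid lines and are credited with exact block solves.

| Method | Problem | Qubits | Calls per digit |
|---|---|---|---|
| Block Gauss-Seidel [2] | uniform plate | $\sqrt N R$ | $\Theta(N^{3/2})$ |
| Block SOR [3] | uniform plate | $\sqrt N R$ | $\Theta(N)$ |
| Box algorithm [4, 5] | uniform plate | $2N$ | $\Omega(\sqrt N)$ for the first digit |
| Theorem 4(b) | uniform plate | any $q\le N$ | $O(N_b)$ |
| Theorem 4(a) | grid, any conductances | any $q\le N$ | $O(N_b\log N_b\log\log N_b)$ |
| Corollary 1 | any network, $m=O(N)$ | any $q\le N$ | $O(N_b^2)$ |
| Theorem 1 | any network, $m=O(N)$ | $N(\log_2\frac1\varepsilon+O(1))$ | one call in total |
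| Lower bound (Theorem 3) | any network | any $q\le N$ | $\Omega(N_b)$ |

These results have four limitations.

1. They concern the two resources compared in [3], logical qubits and calls. The new QUBOs are dense. Minor embedding, coefficient precision and annealing time are not analysed.
2. No speedup over classical solvers is claimed. The encodings need no factorization of $A$, but forming a large dense QUBO costs more than a nearly linear-time Laplacian solver [25].
3. The constants are large and have not been optimized. No experiments were run, and no gain is claimed on a $9\times9$ grid.
4. The lower bound allows arbitrary heat sources. If only the boundary temperatures vary, the solutions form a space of dimension $4n-4$, and the counting argument gives only that dimension in place of $N$. The upper bounds still hold.

## 5. Conclusion

This paper has shown that the number of qubits and annealer calls needed for heat conduction need not depend on the condition number. On every sparse network, a spanning-tree encoding attains the optimal one-call qubit count up to $O(1)$ qubits per unknown. It also needs only $O(1)$ calls per digit with any fixed fraction of a qubit per unknown. On the uniform plate, the optimal number of calls per digit is $\Theta(N/q)$ for every $q\le N$.

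For grids with arbitrary conductivities, a factor $\log N_b\log\log N_b$ remains between the upper and lower bounds. Closing this gap with an equally simple encoding, and attaining the same bounds with sparse couplings, are open problems.
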